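# Sharp condensate yield of evaporative cooling in a fixed trap, from the quantum Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest Bose-Einstein condensate that a radio-frequency sweep can produce in a fixed trap with one-, two- and three-body loss. The gas obeys the ergodic quantum Boltzmann equation, and no form is assumed for its distribution during the sweep. When the ratio $R$ of the elastic rate to the loss rate is large, we prove that the maximal condensed fraction of the initial atoms is asymptotically $\exp(-\int dx/\ln R)$, where $e^{-x}$ is the phase-space density. No sweep does better, and an explicit sweep without feedback attains this value. In a harmonic trap limited by three-body recombination, the yield is $(\ln R_c/\ln R_i)^{3/2}$ and the trap depth falls as the cube root of the remaining time. Exponential and exponential-plus-linear sweeps fall short at leading order, the former by an unbounded factor.

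## I. Introduction

Forced evaporation removes the most energetic atoms from a trap and relies on elastic collisions to replace them [1,2]. A slow sweep of the radio-frequency (rf) field removes more energy per atom, but it exposes the gas to loss for longer. The choice of sweep therefore decides the size of the condensate.

Sackett, Bradley and Hulet optimized the sweep for a classical gas by maximizing the instantaneous cooling efficiency [3]. Yamashita *et al.* extended this method through the condensation of $^{87}$Rb [4]. They found numerically that the sweep should accelerate near the transition. For their parameters this gave about a hundred times more condensed atoms than a conventional exponential sweep, and an exponential segment followed by a linear one did almost as well.

Later work varied the confinement as well [5–7], applied variational calculus to collisional cooling [8], or searched over ramps by machine learning [9]. The models in these studies assume that the gas keeps a thermal form. They therefore give no bound on sweeps that drive it out of equilibrium. To our knowledge, the optimum has not been determined from the kinetic equation itself.

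Here we determine it in the limit of a large collision ratio $R$. The maximal number $N_0$ of condensed atoms obtained from $N_i$ initial atoms satisfies

$$
\frac{N_0}{N_i}=Y+o(1),\qquad Y=\exp\left(-\int_0^{x(T_i)}\frac{dx}{\ln R}\right).\tag{1}
$$

Rate equations suggest an efficiency of about $\ln R$ [1,3]. We prove that Eq. (1) bounds every sweep, however far from equilibrium, and that an explicit sweep attains it. The result covers power-law traps and the Ioffe-Pritchard trap used in Ref. [4]. It is asymptotic, and Sec. III C discusses this limitation.

The proof uses two estimates. The first is an $H$ theorem with a truncated logarithm, a device familiar from Boltzmann theory [10], arranged here so that Bose enhancement cancels from the error. The second bounds the entropy production of an arbitrary truncated distribution from below. It follows Desvillettes' idea of differentiating the equilibrium relation [11] and uses the variable $f/(1+f)$, as Cai and Lu do [12].

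## II. Kinetic theory

### A. Evolution of the trapped gas

We use the ergodic quantum Boltzmann equation on an energy grid [2,13]. The grid spacing $\Delta$ is the unit of energy, and $k_B=1$. Level $k=0,1,\dots$ contains $g_k=\rho(k+1)$ states, where $\rho$ is the density of states. We assume that

$$\alpha(\epsilon)=1+d\ln\rho/d\ln\epsilon$$

is nondecreasing and lies between $3/2$ and a fixed $\alpha_{\max}$. It equals $3/2$ in a box and $3$ in a harmonic trap. In a Ioffe-Pritchard trap it rises from $3$ to $4$.

A *sweep* is any nonincreasing trap depth $K(t)$. The occupations $f_k$ vanish for $k>K$. Write $\phi_k=f_k/(1+f_k)$. For $k\le K$,

$$
g_k\dot f_k=\mathcal C_k-\Lambda_kg_kf_k,\qquad 
\mathcal C_k=\gamma\sum_{k+l=k'+l'}g_{\min}\,\Pi\,(\phi_{k'}\phi_{l'}-\phi_k\phi_l).\tag{2}
$$

The sum runs over $l,k',l'\ge0$. Here $g_{\min}$ is the smallest of the four degeneracies, $\Pi$ is the product of the four factors $1+f$, and $\gamma=m\sigma\Delta^2/\pi^2\hbar^3$ with $\sigma$ the elastic cross section.

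Atoms scattered above $K$ leave the trap, and a level is emptied when $K$ passes it. Both processes count as evaporation. We treat emptying, and any jump of $K$, as a continuous process that takes no time.

The density and the loss rates are

$$
n({\bf r})=\sum_k g_kf_kw_k({\bf r}),\qquad 
\Lambda_k=\sum_{s=1}^3G_s\int\kappa_s\,w_k\,n^{s-1}\,d{\bf r}.
$$

The $G_s$ describe background collisions, dipolar relaxation and three-body recombination. The correlation factors $\kappa_s$ may be any functions with values in $[1/6,6]$.

Let $V(\epsilon)\propto\rho(\epsilon)/\sqrt\epsilon$ be the volume accessible at energy $\epsilon$. We require two properties of the normalized profiles $w_k$:

- $w_k\le C/V(k+\mu)$;
- all profiles with $k\le K$ lie in a common volume at most $CV(K+\mu)$.

The energy $\mu\ge1$ accounts for the swelling of the lowest levels by repulsion. Semiclassical profiles with a Thomas-Fermi core of chemical potential $\mu$ have both properties. Mean-field shifts of the level energies are neglected.

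### B. The optimization problem

The atom number, energy and entropy are

$$N=\sum g_kf_k,\qquad E=\sum kg_kf_k,\qquad S=\sum g_k[(1+f_k)\ln(1+f_k)-f_k\ln f_k].$$

As in Ref. [4], the condensate number $N_0$ is read off from an equilibrium state. We take the ideal Bose gas with the same $N$ and $E$. This defines the objective only and plays no part in the dynamics.

Define $T_c$ by $T_c\rho(T_c)=N_i$. It is the transition temperature up to a constant factor, and we take $\mu\le T_c$. For an energy $K$ put

$$
x(K)=\ln\frac{K\rho(K)}{N_i},\quad 
\Gamma_{\rm el}(K)=\gamma K^2e^{-x},\quad 
\Gamma_b(K)=\sum_sG_s\left[\frac{N_i}{V(K)}\right]^{s-1}.
$$

Up to constants, $e^{-x}$, $\Gamma_{\rm el}$ and $\Gamma_b$ are the phase-space density, elastic rate and loss rate of $N_i$ atoms at temperature $K$. Let $R=\Gamma_{\rm el}/\Gamma_b$, $\ell=\ln R$ and $L=\ell(T_c)$. Note that $dx=\alpha\,d\ln K$ and that $\ell$ has bounded slope as a function of $x$.

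We study $L\to\infty$ under the following conditions, with $c>0$ fixed:

$$
cL\le\ell\le L/c\ \text{ on }[T_c,T_i],\qquad x(T_i)\le L/c,\qquad 
T_c\ge e^{cL},\qquad \Gamma_{\rm el}(T_c)\ge e^{cL}\Gamma_b(\mu).\tag{3}
$$

The last condition says that elastic collisions still dominate at the density of the condensate.

The initial state is an uncondensed Bose distribution at temperature $T_i\ge T_c$, truncated at a depth $K_i$ between $LT_i$ and $L^2T_i$. We use only two of its properties:

$$E\le CN_iK_i/L,\qquad S\ge N_i[x(K_i)-C\ln L].$$

Fix a small $c_0>0$. All estimates below concern times at which $N\ge c_0N_i$ and $K\ge T_c$. The letter $C$ denotes constants that depend only on $c$, $c_0$, $\alpha_{\max}$ and the profile bounds.

Hölder's inequality gives $\int n^s\ge N^s/[CV(K)]^{s-1}$. The loss current $J_b=\sum\Lambda_kg_kf_k$ is therefore at least $N_i\Gamma_b(K)/C$. Since $\Gamma_b$ is nonincreasing in $K$,

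$$
\text{the time spent at depths below }K\text{ is at most }C/\Gamma_b(K).\tag{4}
$$

### C. Entropy balance

With $h_k=\sqrt{\phi_k}$, define the dissipation

$$
\mathcal D=\frac\gamma4\sum_{k+l=k'+l'}g_{\min}(1+f_k)(1+f_l)(h_kh_l-h_{k'}h_{l'})^2 .
$$

The sum runs over all four indices and includes the empty levels above $K$.

**Lemma 1.** Consider an interval of duration $\tau$ that starts at depth $K_1$, and put $x_1=x(K_1)$. Let $\delta N_{\rm ev}$ atoms evaporate and $\delta N_b$ atoms be lost. For $A\ge1$, let $\delta N_d$ count those lost from *dense* levels, meaning levels with $\phi_k>Ae^{-x_1}$. Then for every $y\ge x_1+3$,

$$
\delta S\ge\int\mathcal D\,dt-y\,\delta N_{\rm ev}-(x_1+C)\,\delta N_b+(\ln A)\,\delta N_d
-CN_ie^{x_1-y}\left[1+y\Gamma_{\rm el}(K_1)\tau\right].\tag{5}
$$

*Proof.* Put $\varepsilon=e^{-y}<1/16$, $\tilde\phi=\max(\phi,\varepsilon)$ and $\psi=-\ln\tilde\phi\le y$. Define

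$$S_y=\sum_k g_k\int_0^{f_k}\psi\,df .$$

Then $0\le S-S_y\le2\varepsilon\sum_{k\le K}g_k\le CN_ie^{x_1-y}$, so it suffices to follow $S_y$.

*Collisions.* Each evaporated atom lowers $S_y$ by at most $y$. The remaining effect of collisions is

$$
\sum_{k\ge0}\psi_k\mathcal C_k=\frac\gamma4\sum g_{\min}\mathcal P,\qquad 
\mathcal P=\Pi\,(X-X')\ln(\tilde X/\tilde X').
$$

Here $X=\phi_k\phi_l$ and $X'=\phi_{k'}\phi_{l'}$, and a tilde replaces each $\phi$ by $\tilde\phi$. Let $f_*$ and $\phi_*$ be the largest of the four values, and let $Z=\max(X,X')$. We claim

$$
\mathcal P\ge(1+f_k)(1+f_l)(\sqrt X-\sqrt{X'})^2-16y\varepsilon f_* .\tag{6}
$$

There are three cases.

1. No $\phi$ is below $\varepsilon$. Then (6) follows from $(X-X')\ln(X/X')\ge4(\sqrt X-\sqrt{X'})^2$.

2. Some $\phi$ is below $\varepsilon$, and $Z>4\varepsilon\phi_*$. Both factors of $Z$ then exceed $4\varepsilon$. The other product, even with tildes, is at most $\varepsilon\phi_*\le Z/4$. Thus $\mathcal P\ge\frac34\Pi Z\ln4\ge\Pi Z$.

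3. $Z\le4\varepsilon\phi_*$. One of $\phi_k,\phi_l$ is at most $1/2$, so the first term on the right of (6) is at most $8\varepsilon f_*$. It remains to show $\mathcal P\ge-8y\varepsilon f_*$.

   Suppose $\mathcal P<0$. By symmetry we may take $X<X'$, $\tilde X>\tilde X'$, $\phi_l<\varepsilon$ and $\phi_{l'}\le\phi_{k'}$. Then $X'\le\tilde X'<\varepsilon\phi_k$, so $\phi_{l'}<\sqrt\varepsilon$. Also $\tilde X/\tilde X'\le1/\tilde\phi_{k'}$. Since $(1+f)\psi\le2y$ for every $f$,
   $$-\mathcal P\le4\varepsilon f_k(1+f_{k'})\psi_{k'}\le8y\varepsilon f_* .$$

Only quadruples with all indices at most $2K$ contribute. For these, $\sum g_{\min}f_*\le4(2K+1)^2N$. Summing (6) gives $\mathcal D$ and the term proportional to $\tau$ in (5).

*Loss.* Loss lowers $S_y$ at the rate $\sum\Lambda_kg_kf_k\psi_k$. In dense levels $\psi\le x_1-\ln A$. In all levels, $\phi\ln(e^{-x_1}/\phi)\le e^{-x_1}$ gives

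$$f\psi\le(x_1+1)f+e^{-x_1}.$$

On the common support $\Omega$ of the profiles, $\sum_{k\le K}g_kw_k\le CK\rho(K)/V(K)$. Chebyshev's integral inequality gives $N\int_\Omega n^{s-1}\le|\Omega|\int n^s$. Hence $e^{-x_1}\sum_{k\le K}\Lambda_kg_k\le CJ_b$, which completes (5). ∎

### D. Dissipation of a truncated distribution

The next estimate replaces the assumption of rapid rethermalization.

**Lemma 2.** Let $f$ be any distribution supported on $k\le K$, and put

$$
z=\frac{N}{K\rho(K)},\qquad \eta=\frac{\alpha(3K)NK}{E},\qquad d=\frac{\mathcal D}{\gamma zK^2N}.
$$

There is a constant $C$ such that, if $z\le1$ and $K\ge\eta^C$, then

(a) $d\ge\eta^{-C}e^{-\eta}$;

(b) the levels with $\phi_k>\eta^Cz$ hold at most $\eta^CdN$ atoms.

*Proof.* Write $\theta=E/N$, $\rho=\rho(K)$ and $\alpha=\alpha(3K)$. Then $N=zK\rho$ and $\eta=\alpha K/\theta\ge3/2$. In this proof, $a\lesssim b$ means $a\le\eta^Cb$.

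Both claims hold if $d\gtrsim1$. We may therefore assume that $d$ is smaller than any fixed power of $1/\eta$ that arises below.

Levels between $\theta/(32\eta)$ and $3K$ satisfy $\rho\lesssim g_k\lesssim\rho$. In particular,

$$\sum_{k\ge\theta/32}f_k\lesssim zK.\tag{7}$$

Let $\chi_l$ equal $1$ on $[\theta/4,K]$, vanish outside $(\theta/8,2K)$, and be linear in between. Put $B=\sum\chi_lh_l$.

*Step 1: $B\gtrsim\sqrt z\,K$.* The levels $k\ge\theta/2$ hold at least $E/2K\gtrsim N$ atoms. So there is a $z_*\le1$ with $z_*\gtrsim z$ such that the set $I=\{k\ge\theta/2:f_k\ge z_*\}$ satisfies $\sum_If_k\ge z_*K$. On $I$ we have $h_k\ge h_*=\sqrt{z_*/2}$.

Suppose $B\le h_*\theta/100$. Then at most $\theta/50$ levels above $\theta/4$ have $h>h_*/2$. For each pair $k,l\in I$, at least $\theta/5$ values of $k'\in[\theta/4,\theta/2]$ therefore give $h_{k'}h_{l'}\le h_kh_l/4$. Each contributes at least $\frac9{16}g_{\min}f_kf_l$ to the sum in $\mathcal D$. Thus $\mathcal D\gtrsim\gamma\rho K(zK)^2$, that is, $d\gtrsim1$. This case has been excluded.

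*Step 2: an approximate recurrence.* For $j\ge\theta/8$, let $F_j$ be the average of $h_{k'}h_{j-k'}$ over $k'\in[\theta/32,\theta/16]$. By (7) and the Cauchy-Schwarz inequality, $F_j\lesssim z$.

Put $r_{kl}=h_kh_l-F_{k+l}$. For $k\le3K$, $l\ge\theta/8$ and $k'$ in this window, $g_{\min}\gtrsim g_k$. Jensen's inequality gives

$$
\sum_{k\le3K}\sum_{l\ge\theta/8}g_k(1+f_k)r_{kl}^2\lesssim\frac{\mathcal D}{\gamma K}=dzKN .
$$

Define

$$
u_k=\frac1B\sum_l\chi_lr_{kl},\quad 
u'_k=\frac1B\sum_l(\chi_l-\chi_{l-1})r_{kl},\quad 
q=\frac1B\sum_l\chi_{l-1}h_l .
$$

The Cauchy-Schwarz inequality, (7) and Step 1 give

$$
\sum_{k\le3K} g_k(1+f_k)u_k^2\lesssim dN,\qquad 
\sum_{k\le3K} g_ku_k'^2\lesssim\frac{dN}{K^2},\qquad |1-q|\lesssim\frac1K.\tag{8}
$$

The sequence $v_k=h_k-u_k=B^{-1}\sum_l\chi_lF_{k+l}$ satisfies $0\le v_k\lesssim\sqrt z$. If $\phi_k>\eta^Cz$ with $C$ large, then $u_k\ge h_k/2$, and so $f_k\le4(1+f_k)u_k^2$. With (8) this proves (b).

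Shifting $l$ in the formula for $v_{k+1}$ gives the exact relation

$$v_{k+1}=qv_k+e_k,\qquad e_k=u'_k-(1-q)u_k .$$

*Step 3: the distribution is nearly exponential.* Let $k_0=\lfloor\theta/(10\eta)\rfloor$. From (8),

$$\sum_{k_0\le k\le2K}|e_k|\lesssim\sqrt{dz}.$$

Since $h$ vanishes above $K$, (8) also gives a level in $(K,2K]$ at which $v\lesssim\sqrt{dz}$. If $q\ge1$, running the recurrence downward from that level gives $B\lesssim\sqrt{dz}\,K$, contrary to Step 1. Hence $0<q<1$.

Put $p_k=v_{k_0}q^{k-k_0}$. Running the recurrence upward gives $|v_k-p_k|\lesssim\sqrt{dz}$. Because $z\le1$,

$$
\sum_{k_0\le k\le2K}g_k(1+f_k)(h_k-p_k)^2\lesssim dN .\tag{9}
$$

Step 1 and (9) imply $p_{k_0}\gtrsim\sqrt z$. Put $Q=q^2$ and $\Theta=Q/(1-Q)$, so that $\Theta\gtrsim K$ and $Q\ge e^{-1/\Theta}$. The terms of (9) with $k>K$, where $h_k=0$, now give

$$d\gtrsim Q^K\ge e^{-K/\Theta}.$$

*Step 4: $\alpha\Theta\ge\theta(1-1/2\eta)$.* This inequality implies $K/\Theta\le\eta+1$, and hence (a).

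Suppose it fails. Then $k_*=2k_0+\alpha\Theta$ satisfies $k_*\le\theta(1-0.3/\eta)$, so

$$E-k_*N\gtrsim NK.\tag{10}$$

Since $h\le1$, the terms $k_0\le k\le2k_0$ of (9) give $p_{2k_0}\le1.1$. As $Q^\Theta\le1/2$, it follows that $p_{k_*}^2\le1.21\cdot2^{-3/2}<1/2$.

Applying the Cauchy-Schwarz inequality to (9) gives

$$\sum_{k_0\le k\le2K}g_k\left|(1-p_k^2)f_k-p_k^2\right|\lesssim\sqrt d\,N .$$

Because $p$ decreases, $(k-k_*)(1-p_{k_*}^2)\le(k-k_*)(1-p_k^2)$. Levels below $k_0$ contribute negatively to $E-k_*N$. Therefore

$$
(1-p_{k_*}^2)(E-k_*N)\le\sum_{k_0\le k\le2K}g_kp_k^2(k-k_*)+\eta^C\sqrt d\,NK.\tag{11}
$$

To bound the sum, write $k=k_0+j$ and $\pi_j=g_kQ^j$. We have

$$\frac{g_{k+1}}{g_k}\le\left(1+\frac1{k+1}\right)^{\alpha-1}\le\frac{j+\alpha}{j+1}.$$

So $(j+1)\pi_{j+1}\le Q(j+\alpha)\pi_j$. Summing over $j$ shows that the mean of $j$ with weights $\pi_j$ is at most $\alpha\Theta$. The sum in (11) is therefore nonpositive, and (11) contradicts (10). ∎

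### E. The entropy follows the trap depth

**Lemma 3.** Along every sweep,

$$S=N[x(K)+O(\ln L)].\tag{12}$$

*Proof.* The entropy of $N$ bosons in $M$ states is at most $N[1+\ln(1+M/N)]$. With $M\le CK\rho(K)$ this gives the upper bound.

For the lower bound, cut the trajectory each time $K$ halves. This gives $O(L)$ pieces. Cut a piece with initial depth $K_1$ once more when $E$ falls to $N_iK_1/L^3$. Call its earlier part *shallow* and its later part *deep*. In a shallow part $\eta\le CL^3$, so Lemma 2 applies.

Call a time *good* if it is the initial time, or if it lies in a shallow part and $d<L^{-C'}$, with $C'$ a large constant. At a good time of the second kind, Lemma 2(b) shows that all but $N/L$ atoms occupy levels with $\phi\le L^Ce^{-x}$. Since $S\ge\sum g_kf_k\ln(1/\phi_k)$, we get

$$S\ge N(x-C\ln L).$$

This also holds at the initial time.

Given a time $t$, let $t_g$ be the supremum of the good times up to $t$. Apply Lemma 1 with $A=1$ to each part between $t_g$ and $t$, choosing $y$ as follows.

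- In a shallow part, $\mathcal D\ge L^{-C}\Gamma_{\rm el}N_i$. Take $y=x_1+C''\ln L$ with $C''$ large. Then $\int\mathcal D\,dt$ exceeds the term proportional to $\tau$ in (5).
- In a deep part, at most $E/K\le2N_i/L^3$ atoms evaporate. Take $y=C''L$. By (3) and (4), the last term of (5) is at most $N_i/L^2$.

In either case,

$$\delta S\ge-(x_1+C\ln L)(\delta N_{\rm ev}+\delta N_b)-CN_i/L^2 .$$

Each part has $x_1\le x_g$, where $x_g$ is the value of $x$ at $t_g$. Adding the $O(L)$ parts gives

$$
S(t)\ge S(t_g)-(x_g+C\ln L)[N(t_g)-N(t)]-CN_i/L\ge N(t)\,x_g-CN_i\ln L .
$$

Since $x_g\ge x(K(t))$, the lemma follows. ∎

Suppose a fraction $\xi$ of the atoms has energy below $CT_c$. Bounding the entropy of these atoms and of the others separately gives $S\le N[(1-\xi)x+C]$. With (12),

$$\xi\,x(K)\le C\ln L.\tag{13}$$

If $N_0>0$, then $E/N\le CT_c$, so we may take $\xi\ge1/2$. No sweep therefore produces a condensate before $K\le L^CT_c$.

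## III. Results and discussion

### A. The optimal sweep

**Theorem.** Assume (3), and let $Y$ be given by Eq. (1).

(i) For every sweep and at every time,
$$N_0\le N_i\left(Y+CL^{-1/2}\ln L\right).$$
The same bound holds for the instantaneous number of atoms with energy below $T_c$.

(ii) Let $A=\exp(L^{3/4})$, and consider the sweep

$$
\dot K=-\lambda K,\qquad 
\lambda=\begin{cases}A^3\,\Gamma_b(K),&K>AT_c,\\ A^3\,\Gamma_b(\mu),&T_c\le K\le AT_c .\end{cases}\tag{14}
$$

When $K$ reaches $T_c$, the mean energy per atom is at most $CT_c/L$, and
$$N_0\ge N_i\left(Y-CL^{-1/4}\ln L\right).$$

By (3), $Y$ is bounded away from zero. We choose $c_0$ below half of that lower bound.

*Proof of (i).* The claim is immediate once $N<c_0N_i$. Before that, divide the sweep into stages in which $x$ falls by $\delta x=\sqrt L$. Stage $j$ starts with values $K_j$, $x_j$, $N_j$ and lasts a time $\tau_j$.

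Let $\ell_j$ be any number between fixed positive multiples of $L$ such that

$$\Gamma_{\rm el}(K_j)\,\tau_j\le\exp(\ell_j+C\sqrt L).\tag{15}$$

Apply Lemma 1 with $y=x_j+\ell_j+C'\sqrt L$ and $C'$ large. The last term of (5) is then $O(N_i)$. By Lemma 3,

$$\delta S=-N_{j+1}\,\delta x-x_j(N_j-N_{j+1})+O(N_i\ln L).\tag{16}$$

Combining the two,

$$N_{j+1}\,\delta x\le(\ell_j+C\sqrt L)(N_j-N_{j+1})+CN_i\ln L .$$

Hence

$$\ln\frac{N_j}{N_{j+1}}\ge\frac{\delta x}{\ell_j}-\frac{C\ln L}{L}.\tag{17}$$

By (4), the choice $\ell_j=\ell(K_j)$ is always allowed. Summing the $O(\sqrt L)$ stages gives

$$\ln\frac{N_i}{N}\ge\int_{x(K)}^{x(T_i)}\frac{dx}{\ell}-CL^{-1/2}\ln L .$$

By (13), $N_0>0$ requires $x(K)\le C\ln L$. A fraction $\xi\ge L^{-1/2}$ of atoms below $T_c$ requires $x(K)\le C\sqrt L\ln L$, and a smaller fraction satisfies the claimed bound trivially. In both cases the missing part of the integral is within the stated error. Lowering $K$ below $T_c$ only decreases $N$. ∎

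*Proof of (ii).* We work until $K=T_c$ or $N=c_0N_i$, and show that the second event does not occur. Put $\ell_\lambda=\ln(\Gamma_{\rm el}/\lambda)$. It equals $\ell-3L^{3/4}$ above $AT_c$, and by (3) it is at least $cL/2$ throughout.

*The trap is almost always deep.* Lemma 1, applied to the whole sweep with $y=CL$, gives

$$\int\mathcal D\,dt\le CLN_i .$$

Call a time *hot* if $\eta<\ell_\lambda-C'\ln L$. At hot times Lemma 2(a) gives $\mathcal D\ge L^{C'-C}\lambda N_i$. For large $C'$, therefore,

$$\int_{\rm hot}\lambda\,dt\le L^{-2}.\tag{18}$$

*Evaporation.* Divide the range $K\ge AT_c$ into $O(\sqrt L)$ stages with $\delta x\le2\sqrt L$. By (18), each stage can be started at the initial time or at a time that is not hot. Put $\ell_j=\ell_\lambda(K_j)$.

Every evaporated atom carries away energy at least $K$. Integration by parts gives

$$
\delta N_{\rm ev}\le-\int\frac{dE}{K}\le\frac{E_j}{K_j}+\int\frac EK\,\lambda\,dt .
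$$

The first term is at most $CN_i/L$. At hot times we use $E/K\le N$ and (18). At other times $E/K=\alpha(3K)N/\eta$, with $\eta\ge\ell_j-C\sqrt L$. Also $\int\alpha(3K)\lambda\,dt=\delta x+O(1)$. Thus

$$\delta N_{\rm ev}\le N_j\,\frac{\delta x}{\ell_j}+\frac{CN_i}{L}.\tag{19}$$

*Loss from dense levels.* Three-body loss would be large if atoms collected in a dense core. The entropy balance excludes this. Condition (15) holds for the present $\ell_j$, so we apply Lemma 1 with the same $y$ as before and keep the term $\delta N_d$. Using (16) and (19),

$$
(\ln A)\,\delta N_d\le(\ell_j+C\sqrt L)\,\delta N_{\rm ev}-N_{j+1}\,\delta x+CN_i\ln L
\le(N_j-N_{j+1})\,\delta x+CN_i\ln L .
$$

Summed over all stages, at most $CN_iL^{-1/4}\ln L$ atoms are lost from dense levels.

*Total loss.* Split $n=n_1+n_2$, where $n_2$ comes from the dense levels. In these stages $Ae^{-x_j}\le A^{-1/2}$. The other levels therefore have $f\le2Ae^{-x_j}$, which gives $n_1\le CAN_i/V(K_j)$.

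Now use $n^s\le4(n_1^s+n_2^s)$ and $n_2^s\le n_2n^{s-1}$. This gives

$$\delta N_b\le CA^2N_i\Gamma_b(K_j)\tau_j+C\,\delta N_d .$$

By (14), $\Gamma_b(K_j)\tau_j\le C\sqrt L/A^3$. The total loss above $AT_c$ is therefore $O(N_iL^{-1/4}\ln L)$.

*The last segment.* Below $AT_c$ we use only $n\le CN_i/V(\mu)$. This gives $\Lambda_k\le C\lambda/A^3$, so the loss is negligible. Here $x$ falls by $O(L^{3/4})$. The evaporation estimate, started at a time just before this segment that is not hot, shows that $O(N_iL^{-1/4})$ atoms evaporate.

*Final atom number.* Iterating (19) and subtracting the losses gives

$$
\frac N{N_i}\ge\exp\left(-\int\frac{dx}{\ell_\lambda}\right)-CL^{-1/4}\ln L\ge Y-CL^{-1/4}\ln L .
$$

This exceeds $c_0$, so the sweep reaches $K=T_c$.

By (18), some time with $K\le2T_c$ is not hot. The final energy is therefore at most $CN_iT_c/L$.

A saturated thermal cloud at temperature $T\le T_c$ has $N_{\rm th}\le CN_i(T/T_c)^{3/2}$ atoms and energy at least $TN_{\rm th}/C$. Hence $N_{\rm th}\le CN_iL^{-3/5}$, and $N_0=N-N_{\rm th}$ obeys the stated bound. ∎

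### B. Explicit yields and conventional sweeping functions

Take a power-law trap in which $s$-body loss dominates. Then

$$\ell=L+\beta\ln(K/T_c),\qquad \beta=2-\alpha+(s-1)(\alpha-3/2).$$

For $\beta\ne0$, Eq. (1) becomes

$$Y=\left(\frac{\ln R_c}{\ln R_i}\right)^{\alpha/\beta},\tag{20}$$

where $R_c=R(T_c)$ and $R_i=R(T_i)$. For three-body loss the exponent is $\alpha/(\alpha-1)$. It equals $3$ in a box, $3/2$ in a harmonic trap and $9/7$ in a linear trap.

Next take a harmonic trap with background and three-body loss. Suppose the two rates are equal at an energy $K_\times$ between $T_c$ and $T_i$, and put $R_\times=R(K_\times)$. To leading order,

$$
Y=\left(\frac{\ln R_i}{\ln R_\times}\right)^{3}\left(\frac{\ln R_c}{\ln R_\times}\right)^{3/2}.
$$

Above $AT_c$, the sweep (14) integrates to

$$K(t)^3=(K_i^3+K_\times^3)\,e^{-3A^3G_1t}-K_\times^3 .\tag{21}$$

This curve starts as an exponential and ends as $(t_*-t)^{1/3}$, where $t_*$ is the time at which it would reach zero. By (4), the acceleration seen numerically in Ref. [4] is necessary for any sweep that keeps a finite fraction of the atoms.

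We now bound the two conventional sweeps in a harmonic trap. Put $D=\ln(T_i/T_c)$ and $a_+=\max(a,0)$.

**Corollary.** Every exponential sweep, whatever its rate, satisfies

$$N_0/N_i\le(1-D/L)_+^3+o(1).\tag{22}$$

If three-body loss dominates throughout, every exponential sweep followed by a linear one satisfies

$$
\frac{N_0}{N_i}\le\max_{0\le D_1\le D}e^{-3D_1/L}\left(1-\frac{D-D_1}{L+2D_1}\right)_+^3+o(1).\tag{23}
$$

*Proof.* Suppose $N_0\ge c_0N_i$. By (13), the sweep has reached $K'=L^CT_c$. We may assume $K_i\ge2K'$, since otherwise both bounds are trivial. By (4), the sweep crosses $[K',2K']$ in a time at most $L^C/\Gamma_b(T_c)$.

For a constant rate this forces $\lambda\ge L^{-C}\Gamma_b(T_c)$. Since $\Gamma_{\rm el}\propto1/K$, condition (15) holds with

$$\ell_j=\max\{L-\ln(K_j/T_c),\,\zeta L\}$$

for any fixed $\zeta>0$. Sum (17), and let $\zeta$ and $c_0$ tend to zero after $L\to\infty$. This gives (22).

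For the two-segment sweep, let the junction be at $K_1=T_ce^{D_1}$. If $K_1\le2K'$, the previous argument applies. Otherwise the crossing time forces $|\dot K|\ge L^{-C}T_c\Gamma_b(T_c)$ on the linear segment, so $\ell_j=L$ is allowed there.

On the exponential segment, (4) applied to $[K_1,2K_1]$ forces $\lambda\ge\Gamma_b(K_1)/C$. (A segment shorter than this range is negligible.) We may then take $\ell_j=L+2D_1-\ln(K_j/K_1)$, again with the floor $\zeta L$. Summing (17) gives (23). ∎

With three-body loss alone, the optimum is $Y=(1+2D/L)^{-3/2}$. The values of $\ell_j$ used in (22) and (23) lie strictly below $\ell$ except at isolated points. Both families are therefore strictly suboptimal whenever $D/L$ stays positive. For $D=L$ the limiting yields are:

| Sweep | $N_0/N_i$ |
|---|---|
| Eq. (14) | $3^{-3/2}\approx0.19$ |
| Best exponential plus linear | at most $\frac{27}{64}e^{-3/2}\approx0.094$ |
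| Best exponential | $0$ |

The maximum in (23) is attained here at $D_1=L/2$. Thus the gain over the best exponential sweep is unbounded, and the gain over the best two-segment sweep exceeds a factor of two in this example.

### C. Relation to experiments

The limit (3) is the natural one for a dilute gas. Let $a$ be the scattering length and $\lambda_T$ the thermal wavelength at $T_c$. If three-body loss dominates near the transition, with $G_3\sim\hbar a^4/m$, then $R_c\sim(\lambda_T/a)^2$.

In a harmonic trap the Thomas-Fermi chemical potential obeys $\mu/T_c\sim(a/\lambda_T)^{2/5}$. Hence $\Gamma_{\rm el}(T_c)/\Gamma_b(\mu)\sim R_c^{2/5}$, which satisfies the last condition in (3). The same estimate makes the neglected level shifts small compared with $T_c$.

The convergence in $L$ is slow. For the initial conditions of Ref. [4], the peak elastic rate is about $6\times10^3$ times the background loss rate, so $\ell\approx9$. Our error terms are not small there, and the factor $A^3$ in (14) is not a practical prescription. We do not claim a larger number than the $2.1\times10^7$ computed for that apparatus.

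The corollary is consistent with the good performance of the two-segment sweep in that calculation, where three-body loss dominates only at the end. The difference grows with the range of temperatures over which three-body loss dominates.

The model also assumes ergodic motion and a collisionally thin cloud, and it omits gravity.

## IV. Conclusion

We have found the asymptotically maximal condensate yield of an rf sweep in a fixed trap, without assuming rethermalization during the sweep. The bound holds for all nonincreasing sweeps and is attained when the logarithmic sweep rate is proportional to the loss rate. Under three-body loss in a harmonic trap, this gives a cube-root sweep and the yield $(\ln R_c/\ln R_i)^{3/2}$, which the two conventional families cannot reach. Sharp corrections at finite $R$ remain open.

## References

[1] W. Ketterle and N. J. van Druten, Adv. At. Mol. Opt. Phys. **37**, 181 (1996).

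[2] O. J. Luiten, M. W. Reynolds, and J. T. M. Walraven, Phys. Rev. A **53**, 381 (1996).

[3] C. A. Sackett, C. C. Bradley, and R. G. Hulet, Phys. Rev. A **55**, 3797 (1997).

[4] M. Yamashita, M. Koashi, T. Mukai, M. Mitsunaga, N. Imoto, and T. Mukai, Phys. Rev. A **67**, 023601 (2003); arXiv:cond-mat/0212356.

[5] D. Comparat *et al.*, Phys. Rev. A **73**, 043410 (2006).

[6] A. J. Olson, R. J. Niffenegger, and Y. P. Chen, Phys. Rev. A **87**, 053613 (2013).

[7] R. Roy, A. Green, R. Bowler, and S. Gupta, Phys. Rev. A **93**, 043403 (2016).

[8] M. Nuske, E. Tiesinga, and L. Mathey, arXiv:1412.8473.

[9] P. B. Wigley *et al.*, Sci. Rep. **6**, 25890 (2016); J. Ma *et al.*, arXiv:2303.05358.

[10] R. J. DiPerna and P.-L. Lions, Ann. Math. **130**, 321 (1989).

[11] L. Desvillettes, Commun. Math. Phys. **123**, 687 (1989).

[12] S. Cai and X. Lu, arXiv:1808.04038.

[13] M. Holland, J. Williams, and J. Cooper, Phys. Rev. A **55**, 3670 (1997); D. Jaksch, C. W. Gardiner, and P. Zoller, Phys. Rev. A **56**, 575 (1997).
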